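\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\textbf{Cohomology of cocycle deformations of Nichols algebras}}
\author{Claude}
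\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that any cocycle deformation of a finite dimensional bosonized Nichols algebra $B(V)\#\C G$ has the same Betti numbers as its associated graded Hopf algebra. This applies in particular to all finite dimensional complex pointed Hopf algebras with an abelian group of group-like elements. The proof identifies the Hopf cyclic homology of $B(V)\#\C G$ with rotation equivariant intersection homology of the symmetric powers of the plane, and then uses weights and a Gauss--Manin connection. We deduce what the cohomological stability conjecture of Negron and Plavnik predicts for the linear dual, the cocycle deformations and the Drinfeld double of $B(V)\#\C G$, for an arbitrary finite group $G$. Namely, finite generation of cohomology is preserved, and the Krull dimension is unchanged by the first two operations and doubled by the third.
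\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this work is the behaviour of the cohomology $\Ho^{*}(H)=\Ext^{*}_{H}(\C,\C)$ of a finite dimensional Hopf algebra when its product is deformed by a Hopf $2$-cocycle $\sigma$. The deformed Hopf algebra $H^{\sigma}$ has the same comodules as $H$, but its modules can be very different. A small quantum group, for instance, is a cocycle deformation of a Hopf algebra whose simple modules all have dimension one. More generally, the known finite dimensional pointed Hopf algebras are obtained in this way from bosonizations $H=B(V)\#\C G$ of Nichols algebras, and their cohomology is usually approached through the spectral sequence
\begin{equation}\label{may}
\Ho^{*}(\gr H^{\sigma}) \Longrightarrow \Ho^{*}(H^{\sigma}).
\end{equation}

We address the following two problems.

\begin{enumerate}
\item Determine the differentials of (\ref{may}).

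\item Decide whether finite generation and the Krull dimension of cohomology are preserved by cocycle deformation and by linear duality.
\end{enumerate}

The second problem is part of the \emph{cohomological stability conjecture} of Negron and Plavnik \cite[Conj. 1.1 and \S 1.1]{np}. In characteristic zero, this conjecture asserts that finite generation and the Krull dimension are Morita invariants of finite tensor categories, and thus that the Drinfeld double has twice the Krull dimension of the original Hopf algebra. In Krull dimension zero it contains the theorem of Larson and Radford that a semisimple Hopf algebra is cosemisimple.

We solve both problems for $H=B(V)\#\C G$. The group $G$ is any finite group, and no classification of Nichols algebras enters the proofs.

\begin{center}\textbf{Betti numbers and rotations of the plane}\end{center}

Let $b_{n}(H)=\dim \Ho^{n}(H)$. We say that a finite dimensional Hopf algebra is \emph{of Nichols type} if it is of the form $B(V)\#K$, with $K$ semisimple and with the braid groups acting on the tensor powers of $V$ through finite quotients. The last condition always holds when $K$ is a group algebra or the dual of one.

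\begin{thm}{(See \ref{c1})}\label{ti1}
Let $H$ be of Nichols type and let $\sigma$ be any Hopf $2$-cocycle on $H$. Then
$$b_{n}(H^{\sigma})=b_{n}(\gr H^{\sigma}) \qquad \textrm{for all } n.$$
In other words, all the differentials of (\ref{may}) are zero.
\end{thm}

By \cite{an,ag}, if $A$ is a finite dimensional pointed Hopf algebra whose group $G$ is abelian, then $\gr A$ is of the form $B(V)\#\C G$ and $A$ is a cocycle deformation of $\gr A$. We thus have the following consequence, which includes the small quantum groups without any restriction on the order of the root of unity.

\begin{cor}\label{ci1}
For every finite dimensional complex pointed Hopf algebra $A$ with an abelian group of group-like elements, we have $b_{n}(A)=b_{n}(\gr A)$ for all $n$.
\end{cor}

The proof of theorem \ref{ti1} rests on an action of the circle. After a small enlargement of $H$, its bar complex becomes a cyclic module, and this cyclic module carries a Gauss--Manin connection along cocycle deformations. It is then enough to prove that the Hochschild-to-cyclic spectral sequence degenerates for the undeformed algebra $H$. For this we realize the $n$-th term of the cyclic module by means of the divisors in $\C$ supported on a star with $n+1$ rays. Cyclic homology becomes equivariant intersection homology for the rotation action on $\Sym^{w}(\C)$, and degeneration follows from purity.

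\begin{center}\textbf{Duality and Krull dimension}\end{center}

Following \cite{np}, we say that $H$ is \emph{of finite type} if $\Ho^{*}(H)$ is a finitely generated algebra and $\Ext^{*}_{H}(\C,M)$ is a finitely generated module over it for every finite dimensional $M$. We then write $\Kdim H$ for the Krull dimension of $\Ho^{*}(H)$.

\begin{thm}{(See \ref{t2})}\label{ti2}
Let $G$ be a finite group, and let $H=B(V)\#\C G$ be finite dimensional and of finite type, with $\Kdim H=r$.
\begin{enumerate}
\item The dual $H^{\vee}$, and all the cocycle deformations of $H$ and of $H^{\vee}$, are of finite type and have Krull dimension $r$.
\item The Drinfeld double $D(H)$ is of finite type and has Krull dimension $2r$.
\item Every finite tensor category Morita equivalent to the category of $H$-modules is of finite type and has Krull dimension at most $2r$.
\end{enumerate}
In particular, for $A=H^{\sigma}$ we have $\Kdim A=\Kdim A^{\vee}=\frac{1}{2}\Kdim D(A)$.
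\end{thm}

The finite type assumption on $H$ is the hypothesis of the conjecture of \cite{np}. It is expected always to hold \cite{eo}, and it is known for large classes of Nichols algebras of diagonal type \cite{mpsw,aapw}. Point $(3)$ is the weak form of the conjecture \cite[Conj. 1.2]{np} for these $H$. We do not prove the strong form in general. Even for these $H$, we obtain the equality of Krull dimensions only for the Morita equivalences in point $(1)$, and not for those defined by arbitrary exact module categories.

\begin{center}\textbf{Relations to earlier work}\end{center}

For small quantum groups at roots of unity of order larger than the Coxeter number, the cohomology was computed by Ginzburg and Kumar \cite{gk}. For pointed Hopf algebras, the finite generation theorems of \cite{mpsw,aapw} are obtained by constructing enough permanent cycles in spectral sequences like (\ref{may}), using explicit presentations. Theorem \ref{ti1} says that in (\ref{may}) every class is a permanent cycle. Negron and Plavnik \cite{np} prove the bound of theorem \ref{ti2} $(3)$ for braided categories with semisimple M\"uger center. They also prove finite generation, with bounds on the Krull dimension, for the duals of the Hopf algebras treated in \cite{mpsw}.

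Several ideas are borrowed from other works. The description of Nichols algebras by intersection complexes is due to Kapranov and Schechtman \cite{ks2}, and goes back to \cite{bfs} for quantum groups. The cellular description of the bar complex of a quantum shuffle algebra is due to Ellenberg, Tran and Westerland \cite{etw}. Stars are used to attach paracyclic objects to perverse sheaves on a disk in \cite{dkss}. Our cyclic module is an instance of the invariant cyclic homology of Khalkhali and Rangipour \cite{kr}, and the connection is Getzler's \cite{ge}. The principle that degeneration forces Hodge numbers to be constant in families is Deligne's \cite{de} (see \cite{ma} for dg-categories). Purity by contraction is the argument of \cite{sp}. Our contribution is the identification of this cyclic module with the rotation action, the resulting degeneration theorem \ref{t1}, and its consequences.

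\begin{center}\textbf{Organisation of the paper}\end{center}

Section 1 contains reminders and a reduction to the case where the square of the antipode is inner. Section 2 introduces the cyclic module and shows that its degeneration implies theorem \ref{ti1}. Section 3 proves the degeneration, in five steps. Section 4 deduces theorem \ref{ti2}.

\bigskip

\textbf{Notations and conventions:} The ground field is $\C$. We write $x_{1}\ot x_{2}$ for coproducts, $v_{-1}\ot v_{0}$ for left coactions and $m_{0}\ot m_{1}$ for right coactions. Linear duals are denoted by $(-)^{\vee}$. For a $K$-module $M$ we set $M_{K}=\C\ot_{K}M$. We use freely that a finite dimensional Hopf algebra is semisimple if and only if it is cosemisimple, and that its antipode then satisfies $S^{2}=id$ (see \cite{lr}). On a smooth variety of dimension $d$, a local system placed in degree $-d$ is perverse.

\section{Hopf algebraic preliminaries}

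\subsection{Reminders on Nichols algebras and cocycles}

Let $K$ be a semisimple Hopf algebra and $V$ a finite dimensional Yetter--Drinfeld module over $K$, with braiding
$$c(v\ot x)=v_{-1}\cdot x\ot v_{0}.$$
The quantum shuffle algebra $\Sh=\bigoplus_{w}V^{\ot w}$ is a Hopf algebra in Yetter--Drinfeld modules. Its coproduct is deconcatenation, and its product is the sum of the positive braid lifts $c_{\pi}$ of the shuffles $\pi$. The Nichols algebra $B=B(V)$ is the subalgebra of $\Sh$ generated by $V$. Thus $B_{w}$ is the image of $\mathfrak{S}_{w}=\sum_{\pi\in \Sigma_{w}}c_{\pi}$, and $B\simeq T(V)/\ker \mathfrak{S}$.

The bosonization $B\#K$ is a graded Hopf algebra, and we call its grading the \emph{weight}. A finite dimensional graded Hopf algebra $H$ with $H_{0}=K$ is of this form if and only if $H$ and $H^{\vee}$ are both generated in weights $0$ and $1$. We refer to \cite{as} for all this.

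\begin{df}\label{d1}
A finite dimensional Hopf algebra $H=B(V)\#K$ as above is \emph{of Nichols type} if for all $w$ the braid group on $w$ strands acts on $V^{\ot w}$ through a finite quotient. It is moreover \emph{pivotal} if $K$ contains a group-like element $\gamma$, central in $K$, such that $S^{2}(x)=\gamma x\gamma^{-1}$ for all $x\in H$.
\end{df}

By \cite{erw}, the condition on braid groups is automatic when $K$ is group-theoretical. This includes group algebras, their duals, and tensor products of these.

Let $\sigma : H\ot H\rightarrow \C$ be a normalized, convolution invertible $2$-cocycle. It defines two new products on $H$:
$$x\bullet y=\sigma(x_{1},y_{1})\,x_{2}y_{2}, \qquad x\circ y=\sigma(x_{1},y_{1})\,x_{2}y_{2}\,\sigma^{-1}(x_{3},y_{3}).$$
The second is the product of the Hopf algebra $H^{\sigma}$, which has the same coproduct as $H$. The first defines an algebra $A$ for which $\Delta : A\rightarrow A\ot H$ and $\Delta : A \rightarrow H^{\sigma}\ot A$ are both algebra morphisms.

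Suppose $H$ is of Nichols type, and let $\sigma_{0}$ be the weight zero component of $\sigma$. It is a cocycle pulled back from $K$. The subspaces $\bigoplus_{i\leq n}H_{i}$ form the coradical filtration of $H^{\sigma}$, and $\gr H^{\sigma}=H^{\sigma_{0}}$. The spectral sequence (\ref{may}) of this filtration gives
\begin{equation}\label{semi}
b_{n}(H^{\sigma})\leq b_{n}(\gr H^{\sigma}).
\end{equation}
By \cite{mo}, $H^{\sigma_{0}}=B(V')\#K^{\sigma_{0}}$, where $V'$ and $B(V')$ are the images of $V$ and $B(V)$ under the braided equivalence between Yetter--Drinfeld modules over $K$ and over $K^{\sigma_{0}}$. This equivalence lifts the monoidal equivalence between the categories of comodules. In particular $H^{\sigma_{0}}$ is again of Nichols type. We say that $\sigma$ is \emph{unipotent} if $\sigma_{0}=\e\ot\e$.

\subsection{Reduction to the pivotal case}

\begin{lem}\label{l1}
It is enough to prove theorem \ref{ti1} when $H$ is pivotal and $\sigma$ is unipotent.
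\end{lem}

\textit{Proof:} The Hopf algebra $H^{\sigma}$ is the deformation of $H^{\sigma_{0}}$ by the unipotent cocycle $\sigma*\sigma_{0}^{-1}$. So we can assume that $\sigma$ is unipotent.

The graded Hopf automorphism $S^{2}$ is the identity on $K$, and has finite order $m$ by \cite{ra}. It acts trivially on $\Ho^{*}(H)$. Indeed, it acts as the double dual functor. In the rigid monoidal category $D^{b}(H\textrm{-mod})$, the transpose of a morphism $\C\rightarrow \C[n]$ is the same morphism, up to a shift and a sign depending only on $n$. Transposing twice therefore gives the identity.

We next make $\sigma$ invariant under $S^{2}$. Let $\mathfrak{g}$ be the dg-Lie algebra of normalized Hochschild cochains $H^{\ot n}\rightarrow H$ which are right $H$-colinear. Composition with $\e$ identifies $\mathfrak{g}[-1]$ with the standard complex computing $\Ho^{*}(H)$. Let $\mathfrak{g}_{+}\subset \mathfrak{g}$ be the part which strictly lowers the weight. Through the product $\bullet$, the unipotent cocycles are exactly the Maurer--Cartan elements of $\mathfrak{g}_{+}$. Gauge equivalent elements give isomorphic comodule algebras, hence cohomologous cocycles and isomorphic Hopf algebras $H^{\sigma}$. By the previous paragraph, the inclusion of the $S^{2}$-invariants into $\mathfrak{g}_{+}$ is a quasi-isomorphism in each weight. It thus induces a bijection on gauge classes (see \cite{gm}), and we can assume that $\sigma$ is $S^{2}$-invariant.

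Let $\widetilde{H}=H\rtimes \langle\gamma\rangle$, where $\gamma$ is group-like of order $m$ and acts by $S^{2}$. Then $\widetilde{H}=B(V)\#(K\ot \C\langle\gamma\rangle)$, with the same braiding on $V$, so $\widetilde{H}$ is of Nichols type and pivotal. The formula
$$\widetilde{\sigma}(x\gamma^{a},y\gamma^{b})=\sigma(x,S^{2a}y)$$
defines a unipotent cocycle on $\widetilde{H}$, and $\widetilde{H}^{\widetilde{\sigma}}=H^{\sigma}\rtimes\langle\gamma\rangle$. The theorem for $\widetilde{H}$ gives
$$b_{n}(H^{\sigma})\geq \dim \Ho^{n}(H^{\sigma})^{\gamma}=\dim \Ho^{n}(H)^{\gamma}=b_{n}(H),$$
and (\ref{semi}) is the opposite inequality. \hfill $\Box$

\section{The cyclic module of a comodule algebra}

In this section and the next, $H=B\#K$ is pivotal of Nichols type. For a right $H$-comodule $M$ we set
$$M^{[\gamma]}=\{m\in M \,:\, m_{0}\ot m_{1}=m\ot \gamma\}.$$
Tensor products carry the diagonal coaction.

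\begin{lem}\label{l2}
For two right $H$-comodules $M$ and $N$, the flip sends $(M\ot N)^{[\gamma]}$ into $(N\ot M)^{[\gamma]}$.
\end{lem}

\textit{Proof:} Let $x\ot y$ be an element of $(M\ot N)^{[\gamma]}$, with summation understood, so that $x_{0}\ot y_{0}\ot x_{1}y_{1}=x\ot y\ot\gamma$. We apply the coaction of $N$ and use $h_{2}S^{-1}(h_{1})=\e(h)$. This gives
$$x_{0}\ot y\ot x_{1}=x\ot y_{0}\ot \gamma S^{-1}(y_{1})=x\ot y_{0}\ot S(y_{1})\gamma.$$
Hence $y_{0}\ot x_{0}\ot y_{1}x_{1}=y_{0}\ot x\ot y_{1}S(y_{2})\gamma=y\ot x\ot \gamma$. \hfill $\Box$ \\

Let $A$ be a right $H$-comodule algebra. By the lemma, the spaces
$$Y_{n}(A):=(A^{\ot (n+1)})^{[\gamma]}$$
are stable under cyclic permutations. They are also stable under any colinear map $A^{\ot j}\rightarrow A$, $j\geq 0$, applied to consecutive factors. In particular they form a cyclic submodule $Y(A)$ of the usual cyclic module of $A$.

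Take $A=H$. For every comodule $M$ the map $\e\ot id : (H\ot M)^{[\gamma]}\rightarrow M$ is bijective, because $h\ot m\mapsto m_{0}\ot hm_{1}$ identifies $H\ot M$ with a cofree comodule. Thus $\e\ot id$ is an isomorphism from the simplicial module $Y(H)$ to the bar complex of $H$, and
$$HH_{n}(Y(H))\simeq \Tor_{n}^{H}(\C,\C).$$

\begin{df}\label{d2}
A cyclic module $Y$ with finite dimensional terms \emph{degenerates} if
$$\dim HC_{n}(Y)=\sum_{i\geq 0}\dim HH_{n-2i}(Y) \qquad \textrm{for all } n.$$
\end{df}

\begin{prop}\label{p1}
If $Y(H)$ degenerates, then $b_{n}(H^{\sigma})=b_{n}(H)$ for every unipotent cocycle $\sigma$ and every $n$.
\end{prop}

\textit{Proof:} Set $\sigma_{t}(x,y)=t^{i+j}\sigma(x,y)$ for $x\in H_{i}$ and $y\in H_{j}$. This is a cocycle over $\C[[t]]$, and it is trivial modulo $t$. Let $A_{t}$ be $H[[t]]$ with the corresponding product $\bullet$, which we also denote by $\mu_{t}$. The unit and the right coaction of $A_{t}$ do not depend on $t$. The normalized mixed complex of $Y(A_{t})$ over $\C[[t]]$ therefore has the form $(N[[t]],b_{t},\beta)$, where $N$ is the normalized complex of $Y(H)$ and $\beta$ is Connes' operator.

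Let $u$ be a variable of homological degree $-2$. By \cite{ge}, the normalized negative cyclic complex of $A_{t}$ carries an operator
$$\nabla=u\partial_{t}+\iota$$
which commutes with $b_{t}+u\beta$. Here $\iota$ is $\C[[t,u]]$-linear. It is a sum of composites of cyclic permutations, insertions of the unit, and the maps $\mu_{t}$ and $\partial_{t}\mu_{t}$ applied to consecutive factors. These two maps are colinear, so $\nabla$ preserves $N[[t,u]]$.

Choose a contraction of $(N,b_{0})$ onto its homology $U$. The homological perturbation lemma gives a differential $\delta$ on $U[[t,u]]$, together with $\C[[t,u]]$-linear homotopy equivalences $i : U[[t,u]]\rightarrow N[[t,u]]$ and $p$ in the other direction, with $pi=id$. The complex $U((u))/uU[[u]]$ with differential $\delta|_{t=0}$ computes $HC_{*}(Y(H))$. The hypothesis thus says that $\delta\equiv 0$ modulo $t$.

We have $p\nabla i=u\partial_{t}+\Gamma$, with $\Gamma$ linear over $\C[[t,u]]$, and this operator commutes with $\delta$. In other words
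$$u\,\partial_{t}\delta+[\Gamma,\delta]=0.$$
Suppose $\delta=t^{a}\delta_{a}+\dots$ with $a\geq 1$ and $\delta_{a}\neq 0$. The coefficient of $t^{a-1}$ in this equation is $au\delta_{a}=0$, a contradiction. So $\delta=0$. Setting $u=0$, we find that $HH_{n}(Y(A_{t}))$ is free of rank $b_{n}(H)$ over $\C[[t]]$.

It remains to identify this homology. As $Y_{0}(A_{t})=\C[[t]]\gamma$ and $HH_{0}$ is free of rank one, the differential $Y_{1}\rightarrow Y_{0}$ is zero. This means that
\begin{equation}\label{tr}
x\bullet y=y\bullet x \qquad \textrm{for } x\ot y\in Y_{1}(A_{t}).
\end{equation}
Let $L=H^{\sigma_{t}}$, a Hopf algebra over $\C[[t]]$, and define $\Psi : Y_{n}(A_{t})\rightarrow L^{\ot n}$ by
$$\Psi(a^{0}\ot\dots\ot a^{n})=\e(a^{0}\bullet a^{1}_{2}\bullet\dots\bullet a^{n}_{2})\; a^{1}_{1}\ot\dots\ot a^{n}_{1}.$$
Since $\Delta : A_{t}\rightarrow L\ot A_{t}$ is multiplicative, $\Psi$ carries the faces $d_{0},\dots,d_{n-1}$ to those of the bar complex of $L$. The left and right coactions commute, so
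$$(a^{0}\bullet a^{1}_{2}\bullet\dots\bullet a^{n-1}_{2})\ot a^{n}\ot a^{1}_{1}\ot\dots\ot a^{n-1}_{1}\in Y_{1}(A_{t})\ot L^{\ot (n-1)}.$$
By (\ref{tr}), $\Psi$ is then compatible with $d_{n}$ as well. Modulo $t$ we have $\Psi=\e\ot id$, so $\Psi$ is an isomorphism. Finally, rescaling by the weight identifies $L[t^{-1}]$ with $H^{\sigma}\ot\C((t))$. The rank of $HH_{n}(Y(A_{t}))$ is therefore also equal to $b_{n}(H^{\sigma})$. \hfill $\Box$ \\

We need a smaller model of $Y(H)$. For $R=B$ or $R=\Sh$, we give $R^{\ot(n+1)}$ the braided diagonal right coaction of $R$, and we set
$$Z_{n}(R):=\big((R^{\ot(n+1)})^{co\,R}\big)_{K}\ \subset\ C_{n}(R):=(R^{\ot(n+1)})_{K}.$$
As $\gamma$ is central in $K$, sending $r^{0}\ot\dots\ot r^{n}$ to $r^{0}\ot\dots\ot r^{n}\gamma$ identifies $C(R)$ with a cyclic submodule of the cyclic module of $R\#K$ relative to $K$. The faces $d_{i}$ for $i<n$ multiply adjacent factors, and $d_{n}=d_{0}\tau$, where
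\begin{equation}\label{tau}
\tau(r^{0}\ot\dots\ot r^{n})=(\gamma^{-1}\cdot r^{n})\ot r^{0}\ot\dots\ot r^{n-1}.
\end{equation}

\begin{lem}\label{l3}
The $Z_{n}(B)$ form a cyclic submodule of $C(B)$, quasi-isomorphic to $Y(H)$. Its Hochschild homology is $\Tor^{B}_{*}(\C,\C)_{K}$.
\end{lem}

\textit{Proof:} The diagonal coaction of $H$ descends to $H\ot_{K}\dots\ot_{K}H=B^{\ot(n+1)}\ot K$, where it is the bosonization of the braided coaction of $B$. Its $[\gamma]$-part is $(B^{\ot(n+1)})^{co\,B}\ot\gamma$. So the projection from the cyclic module of $H$ to the relative one sends $Y_{n}(H)$ into $Z_{n}(B)$.

The map $\e\ot id$ identifies $(B^{\ot(n+1)})^{co\,B}$ with $B^{\ot n}$, by the same cofreeness argument as for $H$. Under these identifications, $Y(H)\rightarrow Z(B)$ is the projection from the bar complex of $H$ to the bar complex relative to $K$. It is surjective, so $Z(B)$ is a cyclic submodule. It is a quasi-isomorphism because $K$ is separable (see \cite[Thm. 1.2.13]{lo}). \hfill $\Box$

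\section{Divisors on stars and degeneration}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{t1}
If $H$ is pivotal of Nichols type, then the cyclic module $Y(H)$ degenerates.
\end{thm}

By lemma \ref{l3} we can replace $Y(H)$ by $Z(B)$, and we can treat each weight $w$ separately. In weight $0$ we have the constant cyclic module $\C$, which degenerates. We now assume $w\geq 1$. \\

\textbf{Step 1:} We first fix the sheaves and the conventions. Let $X=\Sym^{w}(\C)$ be the space of effective divisors of degree $w$, stratified by multiplicities. Let $j : X^{\circ}\hookrightarrow X$ be the open stratum.

The braid group action on $V^{\ot w}$ defines a local system $\VV$ on $X^{\circ}$, which we describe as follows. We list the points $x+iy$ of a configuration by increasing $x$, and for equal $x$ by decreasing $y$. The factors of $V^{\ot w}$ are attached to the points in this order. When a point overtakes its right neighbour by passing below it, we apply $c$. We set
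$$\JJ=j_{!}(\VV\ot\sgn)^{\vee}[w], \qquad \PP=j_{!*}(\VV\ot\sgn)^{\vee}[w].$$
As $j$ is affine, $\JJ$ is perverse, and $\JJ\rightarrow\PP$ is an epimorphism of perverse sheaves.

For a space $f : W\rightarrow X$ and a complex $\FF$ on $X$ we write
$$h_{i}(W,\FF):=\Ho^{i}_{c}(W,f^{*}\FF)^{\vee}.$$
Thus $h_{i}(W,\JJ)$ is the Borel--Moore homology of $f^{-1}(X^{\circ})$ in degree $w+i$, with coefficients in $\VV\ot\sgn$. There are natural maps $h_{i}(W,\PP)\rightarrow h_{i}(W,\JJ)$. They are compatible with restriction to open subsets and with the spectral sequences of filtrations by closed subsets.

We will often use the following invariance property (see \cite[\S 2.7]{ksh}). Let $I$ be an interval or an open convex set, and suppose that $f : W\times I\rightarrow X$ sends each $\{z\}\times I$ into a single stratum. Then $f^{*}\PP$ and $f^{*}\JJ$ are pulled back from $W$. \\

\textbf{Step 2:} We now consider divisors on lines. The results of this step are due to \cite{etw,ks2}. We include the argument because we need them in a precise form.

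Let $\ell_{1},\dots,\ell_{m}$ be distinct vertical lines, listed from left to right, and let $w=w_{1}+\dots+w_{m}$. The intersection of $\prod\Sym^{w_{i}}(\ell_{i})$ with $X^{\circ}$ is a $w$-cell whose coordinates are the heights of the points. An ordering of the points both orients this cell and trivializes $\sgn$, and the two dependences on the ordering cancel. So $h_{*}(\prod\Sym^{w_{i}}(\ell_{i}),\JJ)$ is canonically $V^{\ot w}$, placed in degree $0$, and no sign appears when points are reordered.

\begin{lem}\label{l4}
\begin{enumerate}
\item The homology $h_{*}(\prod\Sym^{w_{i}}(\ell_{i}),\PP)$ is concentrated in degree $0$. It maps isomorphically onto the subspace $B_{w_{1}}\ot\dots\ot B_{w_{m}}$ of $V^{\ot w}$.
\item There is a $K$-linear isomorphism $h_{i}(X,\PP)\simeq \Tor^{B}_{i}(\C,\C)_{w}$.
\end{enumerate}
\end{lem}

\textit{Proof:} Let $\mathcal{Q}$ be a perverse sheaf on $\C^{w}$, constructible for a complexified real linear arrangement. By \cite[Prop. 2.2]{ks1}, its cohomology with supports in $\R^{w}$ is concentrated in degree $0$. By Verdier duality the same holds for $\Ho^{*}_{c}(\R^{w},\mathcal{Q})$. Let $q : \C^{w}\rightarrow X$ be the quotient map. A perverse sheaf $\FF$ on $X$, constructible for our stratification, is a direct summand of $q_{*}{}^{p}\mathcal{H}^{0}(q^{*}\FF)$. Hence, for a line $\ell$, the homology $h_{*}(\Sym^{w}(\ell),\FF)$ is concentrated in degree $0$ and is an exact functor of $\FF$.

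In particular $h_{0}(\Sym^{w}(\ell),\PP)$ is a subspace $B'_{w}$ of $V^{\ot w}$. On divisors supported in disjoint vertical strips, $\VV$ is an external product, and so is $\PP$. This proves $(1)$ with $B'$ in place of $B$.

Now filter $X$ by the number $m$ of distinct real parts of the points. The pieces are the products of an open $m$-cell with the spaces $\prod\Sym^{w_{i}}(\ell_{i})$, where all $w_{i}>0$. Their homology lies in degree $m$, for both $\JJ$ and $\PP$, so each spectral sequence reduces to a complex. For $\JJ$, the face on which two adjacent lines merge contributes the sum over all ways of interleaving their points, which is the shuffle product. The complex for $\JJ$ is therefore the weight $w$ part of the reduced bar complex of $\Sh$ (this is the computation of \cite{etw}). The complex for $\PP$ is a subcomplex of it. Hence $B'$ is a subalgebra of $\Sh$, and $h_{i}(X,\PP)=\Tor_{i}^{B'}(\C,\C)_{w}$.

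Let $w\geq 2$ and write $X=\C\times X'$, where $X'$ consists of the divisors with sum zero. Then $\PP=\C[1]\boxtimes\PP'$, with $\PP'$ an intersection complex. Scaling contracts $X'$ to its origin $o$, so
$$\Ho^{1}_{c}(X,\PP)=\Ho^{0}_{c}(X',\PP')=\Ho^{0}(i_{o}^{!}\PP')=0.$$
Thus $\Tor_{1}^{B'}(\C,\C)$ is concentrated in weight $1$. So $B'$ is generated by $V$, and $B'=B$. \hfill $\Box$ \\

\textbf{Step 3:} We pass from lines to stars. We slit the plane along the positive real axis and use the coordinates (angle, radius), with angles in $(0,2\pi)$ measured clockwise. This chart preserves the orientation, so it is isotopic to the cartesian one. After fixing an isotopy, the description of $\VV$ and lemma \ref{l4} $(1)$ hold in the new coordinates. Open rays take the place of vertical lines, and ``below'' now means closer to the origin. On each ray the points are listed from the outermost to the innermost.

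For a nonempty finite set $\Theta$ of angles, let $X_{\Theta}\subset X$ be the closed set of divisors supported on the union of the corresponding closed rays. Suppose that $\Theta=\{\theta_{0}<\dots<\theta_{n}\}$ avoids the slit.

\begin{lem}\label{l5}
The homologies $h_{*}(X_{\Theta},\PP)$ and $h_{*}(X_{\Theta},\JJ)$ are concentrated in degree $0$. Restriction to the divisors avoiding the origin identifies the map between them with the inclusion
$$(B^{\ot(n+1)})^{co\,B}_{w}\subset(\Sh^{\ot(n+1)})^{co\,\Sh}_{w}.$$
\end{lem}

\textit{Proof:} Stratify $X_{\Theta}$ by the degree $a$ of the divisor on the closed ray $\theta_{0}$ and by its degrees on the other open rays. If $a>0$, translating the points of the closed ray outwards splits off a factor $[0,\infty)$ from the stratum, and both sheaves are constant along this factor. Such strata have no compactly supported cohomology. The strata with $a=0$ are open, and lemma \ref{l4} applies to them. We find that the homologies are $(B^{\ot n})_{w}$ and $(\Sh^{\ot n})_{w}$, in degree $0$, and that the map between them is injective.

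The space $X_{\Theta}\cap X^{\circ}$ has $w$-cells, where no point is at the origin, and $(w-1)$-cells, where one point is. On the latter we trivialize $\VV$ by pushing the central point slightly, in a direction between $\theta_{n}$ and $2\pi$. Then $h_{0}(X_{\Theta},\JJ)$ is the kernel of the boundary map
$$\partial : (\Sh^{\ot(n+1)})_{w}\longrightarrow(\Sh^{\ot(n+1)})_{w-1}\ot V.$$
This map is a sum over the rays. Each term moves the innermost point of a ray towards the origin, and then to the last position by passing below the points on the later rays. It thus removes the last letter of one tensor factor and carries it to the right by means of $c$. So $\partial$ is the weight one component of the braided diagonal coaction. The higher components are iterates of this one, since the coproduct is deconcatenation. Hence $\ker\partial=(\Sh^{\ot(n+1)})^{co\,\Sh}_{w}$.

By lemma \ref{l4}, applied to the $n+1$ open rays, the image of $h_{0}(X_{\Theta},\PP)$ lies in $B^{\ot(n+1)}$. It therefore lies in $(B^{\ot(n+1)})^{co\,B}_{w}$. Both spaces have the dimension of $(B^{\ot n})_{w}$, so they are equal. \hfill $\Box$ \\

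\textbf{Step 4:} We now let the circle $\TT$ act on $X$ by rotations. The action of $K$ on $V^{\ot w}$ commutes with the braid group, so $\VV_{K}$ is a direct summand of $\VV$. Let $\JJ_{K}$ and $\PP_{K}$ be the corresponding summands of $\JJ$ and $\PP$.

Suppose that the last point of a configuration crosses the slit and becomes the first. The origin is not a puncture, so this path is homotopic to the one in which the point travels back below all the others. Its effect is thus
$$x\ot v\mapsto c^{-1}(x\ot v)=v_{0}\ot S^{-1}(v_{-1})\cdot x \qquad (x\in V^{\ot(w-1)},\ v\in V).$$
In $(V^{\ot w})_{K}$ we have $k\cdot y\ot x=y\ot S(k)\cdot x$. As $S^{2}=id$ on $K$, the right hand side above is equal to $(v_{-1}\cdot v_{0})\ot x$. On the other hand, in $H$ we have $S^{-1}(v)=-v_{0}S^{-1}(v_{-1})$, and so
$$\gamma^{-1}\cdot v=S^{-2}(v)=v_{-2}v_{0}S(v_{-1})=v_{-1}\cdot v_{0}.$$
Crossing the slit therefore acts on $\VV_{K}$ by
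\begin{equation}\label{slit}
x\ot v\mapsto(\gamma^{-1}\cdot v)\ot x.
\end{equation}
In particular a full rotation acts by $\gamma^{-1}$ on all the factors, which is the identity on $(V^{\ot w})_{K}$. It also acts trivially on $\sgn$. So $\VV_{K}\ot \sgn$, $\JJ_{K}$ and $\PP_{K}$ are $\C^{\times}$-equivariant. For a $\TT$-space $W$ over $X$, we define $h_{i}^{\TT}(W,-)$ as $h_{i}$ of the Borel construction $S^{2M+1}\times_{\TT}W$, for $M$ large.

\begin{lem}\label{l6}
We have $h^{\TT}_{i}(X,\PP_{K})\simeq HC_{i}(Z(B))_{w}$ for all $i$.
\end{lem}

\textit{Proof:} For $N$ large, let $\XX_{N}$ be the space of pairs $(\Theta,D)$, where $\Theta$ is a subset of the circle with $1\leq|\Theta|\leq N+1$ and $D\in X_{\Theta}$. The sets $\Theta$ are topologized by the Hausdorff distance. The projection $\XX_{N}\rightarrow X$ is proper and equivariant.

Its fiber over $D$ consists of the sets $\Theta$ containing the arguments of the nonzero points of $D$, of which there are at most $w$. The union over all $N$ of these fibers is connected, and union of sets gives it an associative, commutative and idempotent product. It is therefore weakly contractible, by the argument of \cite[3.4.1]{bd}. The stratum $|\Theta|=m$ of a fiber is a disjoint union of open cells of dimension at least $m-w$ or, when $D$ is supported at the origin, a bundle of open $(m-1)$-simplices over a circle. So the fibers of $\XX_{N}\rightarrow X$ have no reduced cohomology in degrees less than $N-w$. By proper base change, $h_{i}^{\TT}(\XX_{N},\PP_{K})=h_{i}^{\TT}(X,\PP_{K})$ for fixed $i$ and large $N$.

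We filter $\XX_{N}$ by $|\Theta|$. Marking one element of $\Theta$ as $\theta_{0}$ gives a cyclic covering of degree $n+1$ of the stratum $|\Theta|=n+1$. This covering is the product
$$\TT\times\mathring{\Delta}^{n}\times X_{\Theta},$$
where the open simplex records the $n+1$ gaps between the rays. The sheaves are pulled back from the last factor. By lemma \ref{l5}, the equivariant homology of the covering with coefficients in $\PP_{K}$ is $Z_{n}(B)_{w}$, placed in degree $n$. For $\JJ_{K}$ it is $Z_{n}(\Sh)_{w}$.

The generator of the covering group permutes the gaps cyclically, which multiplies the orientation of the simplex by $(-1)^{n}$. It also carries the points of the last ray across the slit, starting with the innermost one. By (\ref{tau}) and (\ref{slit}), it acts as $(-1)^{n}\tau$. For both sheaves the spectral sequence of the filtration thus reduces to a complex, with terms
$$Z_{n}(R)_{w}/(1-(-1)^{n}\tau) \qquad (0\leq n\leq N),$$
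where $R=B$ for $\PP_{K}$ and $R=\Sh$ for $\JJ_{K}$. The first complex is a subcomplex of the second.

The differential of the second complex is a Borel--Moore boundary. It is the alternating sum over the faces of $\Delta^{n}$, the $i$-th face being the one where the gap after the $i$-th ray closes. A top dimensional cycle on a smaller star is determined by its restriction to the cells with no point at the origin. Near these cells we are in the situation of step 2. So the $i$-th face, for $i<n$, is the shuffle product $d_{i}$ of the factors $i$ and $i+1$. On the last face the ray $\theta_{n}$ first crosses the slit, which gives $d_{0}\tau=d_{n}$.

The complex for $\PP_{K}$ is therefore Connes' complex of $Z(B)$ in weight $w$, truncated at $N$. In characteristic zero Connes' complex computes cyclic homology \cite[Thm. 2.1.5]{lo}. \hfill $\Box$ \\

\textbf{Step 5:} We conclude by using weights. The local system $(\VV_{K}\ot\sgn)^{\vee}$ has finite monodromy. It is thus a direct summand of the complexification of a rational local system with the same monodromy kernel, and the latter is also $\C^{\times}$-equivariant. Its intersection complex $\PP''$ contains $\PP_{K}$ as a summand after complexification, and underlies a pure Hodge module of weight $w$ (see \cite{sa}).

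Scaling contracts $X\simeq\C^{w}$ to its origin $o$, so that
$$\Ho^{b}_{c}(X,\PP'')\simeq \Ho^{b}(i_{o}^{!}\PP'').$$
The left hand side has weights at most $w+b$, and the right hand side has weights at least $w+b$. This group is therefore pure of weight $w+b$.

The Borel construction of $X$ is the algebraic vector bundle
$$(\C^{M+1}\setminus 0)\times_{\C^{\times}}X\longrightarrow\mathbb{P}^{M}.$$
Its Leray spectral sequence with compact supports is a spectral sequence of mixed Hodge structures, and its term
$$E_{2}^{a,b}=\Ho^{a}(\mathbb{P}^{M})\ot \Ho^{b}_{c}(X,\PP'')$$
is pure of weight $w+a+b$. All its differentials vanish, and so do those for the summand $\PP_{K}$. We obtain
$$\dim h_{n}^{\TT}(X,\PP_{K})=\sum_{i\geq 0}\dim h_{n-2i}(X,\PP_{K}).$$
The left hand side is $\dim HC_{n}(Z(B))_{w}$, by lemma \ref{l6}. The right hand side is $\sum_{i}\dim HH_{n-2i}(Z(B))_{w}$, by lemmas \ref{l3} and \ref{l4} $(2)$. This proves theorem \ref{t1}. \hfill $\Box$

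\begin{cor}\label{c1}
Let $H$ be any Hopf algebra of Nichols type and $\sigma$ any cocycle on $H$. Then $b_{n}(H^{\sigma})=b_{n}(\gr H^{\sigma})$ for all $n$, and the spectral sequence (\ref{may}) degenerates.
\end{cor}

\textit{Proof:} The equality follows from lemma \ref{l1}, proposition \ref{p1} and theorem \ref{t1}. The spectral sequence is finite dimensional in each total degree, so it can have no nonzero differential. \hfill $\Box$

\section{An application: stability of the Krull dimension}

Let $H=B\#K$ be of Nichols type, and set $E(H):=\Ext^{*}_{B}(\C,\C)$. By the \emph{growth} of a graded vector space we mean the order of the pole of its Poincar\'e series at $1$.

\begin{lem}\label{l7}
\begin{enumerate}
\item The Hopf algebra $H$ is of finite type if and only if $E(H)$ is right noetherian. In this case $\Kdim H$ is the growth of $E(H)$.
\item If $H$ is of finite type and $\sigma_{0}$ is a cocycle pulled back from $K$, then $H^{\sigma_{0}}$ is of finite type and has the same Krull dimension as $H$.
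\end{enumerate}
\end{lem}

\textit{Proof:} Write $E=E(H)$. Let $Q$ be any semisimple Hopf algebra for which $B$ is a graded module algebra. For a $Q$-module $W$ we have
$$\Ext^{*}_{B\#Q}(\C,W)=(W\ot E)^{Q},$$
as right modules over $\Ext^{*}_{B\#Q}(\C,\C)=E^{Q}$. We claim that $E$ is right noetherian if and only if these $E^{Q}$-modules are noetherian for all finite dimensional $W$.

Indeed, the integral of $Q$ gives a projection onto the invariants which commutes with multiplication by invariant elements. So any $E^{Q}$-submodule $N$ of $(W\ot E)^{Q}$ is recovered as $(NE)^{Q}$, and this proves one implication. For the other, take for $W$ the module coinduced from $B$, which gives back $E$ itself. When these conditions hold, $E$ is a finite module over $E^{Q}$, so the two have the same growth.

Point $(1)$ is the case $Q=K$, because $\Ho^{*}(H)$ is graded commutative and every $H$-module is an iterated extension of $K$-modules.

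For $(2)$ we take for $Q$ the dual of $K$, acting through the coaction. Then $B\#Q$-modules are the same as $B$-modules in the category of $K$-comodules. By \S 1.1, twisting by $\sigma_{0}$ replaces this category by an equivalent one, and preserves the trivial and the regular comodule. So $E(H^{\sigma_{0}})$ is right noetherian and has the same graded dimension as $E(H)$. \hfill $\Box$

\begin{prop}\label{p2}
Let $H$ be of Nichols type and of finite type. Then every cocycle deformation $H^{\sigma}$ is of finite type, and $\Kdim H^{\sigma}=\Kdim H$.
\end{prop}

\textit{Proof:} By lemma \ref{l7}, $\gr H^{\sigma}=H^{\sigma_{0}}$ is of finite type and has Krull dimension $\Kdim H$. By corollary \ref{c1}, the algebra $\Ho^{*}(H^{\sigma})$ has a multiplicative filtration, finite in each degree, whose associated graded algebra is $\Ho^{*}(\gr H^{\sigma})$. So it is finitely generated, and has the same growth.

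Let $M$ be a finite dimensional $H^{\sigma}$-module, with a finite filtration compatible with that of $H^{\sigma}$. The spectral sequence
$$\Ext^{*}_{\gr H^{\sigma}}(\C,\gr M)\Longrightarrow\Ext^{*}_{H^{\sigma}}(\C,M)$$
is a module over (\ref{may}). Its differentials are therefore linear over the noetherian algebra $\Ho^{*}(\gr H^{\sigma})$. Its last page is a subquotient of the first, hence is finitely generated. Lifts of generators then generate $\Ext^{*}_{H^{\sigma}}(\C,M)$. \hfill $\Box$

\begin{lem}\label{l8}
If $H=B\#\C G$ is of finite type, then so is $H^{\vee}$, and $\Kdim H^{\vee}=\Kdim H$.
\end{lem}

\textit{Proof:} The Hopf algebra $H^{\vee}$ is of Nichols type, with weight zero part $(\C G)^{\vee}$. Its Nichols algebra is the algebra $B^{\vee}$ dual to the coalgebra $B\subset\Sh$, that is
$$B^{\vee}=T(V^{\vee})/(\mathrm{im}\,\mathfrak{S})^{\perp}.$$
Choose a $G$-invariant hermitian product on $V$ for which the homogeneous components $V_{g}$ are orthogonal. Then $c$ is unitary, and the resulting antilinear isomorphism $T(V^{\vee})\simeq T(V)$ sends $(\mathrm{im}\,\mathfrak{S}_{w})^{\perp}$ to the kernel of the adjoint $\mathfrak{S}_{w}^{\dagger}=\sum c_{\pi}^{-1}$.

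Let $\pi_{0}$ be the longest permutation. We have $c_{\pi_{0}}c_{\pi}^{-1}=c_{\pi_{0}\pi^{-1}}$ for all $\pi$, so $c_{\pi_{0}}\mathfrak{S}_{w}^{\dagger}=\mathfrak{S}_{w}$. The two operators $\mathfrak{S}_{w}^{\dagger}$ and $\mathfrak{S}_{w}$ thus have the same kernel, and we get an antilinear isomorphism of graded rings $B^{\vee}\simeq B$. It induces an antilinear isomorphism $E(H^{\vee})\simeq E(H)$, and we conclude by lemma \ref{l7} $(1)$. \hfill $\Box$

\begin{thm}\label{t2}
Let $G$ be a finite group, and let $H=B(V)\#\C G$ be finite dimensional and of finite type, with $\Kdim H=r$.
\begin{enumerate}
\item All the cocycle deformations of $H$ and of $H^{\vee}$ are of finite type and have Krull dimension $r$.
\item The Drinfeld double $D(H)$ is of finite type and has Krull dimension $2r$.
\item Every finite tensor category Morita equivalent to the category of $H$-modules is of finite type and has Krull dimension at most $2r$.
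\end{enumerate}
In particular, for $A=H^{\sigma}$ we have $\Kdim A=\Kdim A^{\vee}=\frac{1}{2}\Kdim D(A)$.
\end{thm}

\textit{Proof:} Point $(1)$ follows from lemma \ref{l8} and proposition \ref{p2}.

By \cite{dt}, $D(H)$ is a cocycle deformation of $(H^{\vee})^{cop}\ot H$. This graded Hopf algebra and its dual are generated in weights $0$ and $1$, and its weight zero part is group-theoretical. So it is of Nichols type. By lemma \ref{l8} and the K\"unneth formula it is of finite type, of Krull dimension $2r$. Proposition \ref{p2} now gives $(2)$.

If the Drinfeld center of a finite tensor category is of finite type, then so is every Morita equivalent category, and its Krull dimension is at most that of the center (see \cite[\S 4.2]{np}). The center of the category of $H$-modules is the category of $D(H)$-modules, so $(2)$ implies $(3)$.

For the last assertion, $A$ and $H$ have the same coalgebra and the same unit. Hence $A^{\vee}=H^{\vee}$ as augmented algebras. Their comodule categories are monoidally equivalent, so $D(A)$ and $D(H)$ have equivalent tensor categories of modules. \hfill $\Box$

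\begin{thebibliography}{MPSW}

\bibitem[AAPW]{aapw} N. Andruskiewitsch, I. Angiono, J. Pevtsova, S. Witherspoon, \textit{Cohomology rings of finite-dimensional pointed Hopf algebras over abelian groups}, Res. Math. Sci. \textbf{9} (2022).

\bibitem[AS]{as} N. Andruskiewitsch, H.-J. Schneider, \textit{Pointed Hopf algebras}, in New directions in Hopf algebras, MSRI Publ. \textbf{43}, 2002.

\bibitem[An]{an} I. Angiono, \textit{On Nichols algebras of diagonal type}, J. reine angew. Math. \textbf{683} (2013).

\bibitem[AG]{ag} I. Angiono, A. Garc\'\i a Iglesias, \textit{Liftings of Nichols algebras of diagonal type II: all liftings are cocycle deformations}, Selecta Math. \textbf{25} (2019).

\bibitem[BD]{bd} A. Beilinson, V. Drinfeld, \textit{Chiral algebras}, AMS Colloq. Publ. \textbf{51}, 2004.

\bibitem[BFS]{bfs} R. Bezrukavnikov, M. Finkelberg, V. Schechtman, \textit{Factorizable sheaves and quantum groups}, Lecture Notes in Math. \textbf{1691}, 1998.

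\bibitem[De]{de} P. Deligne, \textit{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem[DT]{dt} Y. Doi, M. Takeuchi, \textit{Multiplication alteration by two-cocycles. The quantum version}, Comm. Algebra \textbf{22} (1994).

\bibitem[DKSS]{dkss} T. Dyckerhoff, M. Kapranov, V. Schechtman, Y. Soibelman, \textit{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}; and T. Dyckerhoff, M. Kapranov, Y. Soibelman, \textit{Perverse sheaves on Riemann surfaces as Milnor sheaves}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[ETW]{etw} J. Ellenberg, T. Tran, C. Westerland, \textit{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[EO]{eo} P. Etingof, V. Ostrik, \textit{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004).

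\bibitem[ERW]{erw} P. Etingof, E. Rowell, S. Witherspoon, \textit{Braid group representations from twisted quantum doubles of finite groups}, Pacific J. Math. \textbf{234} (2008).

\bibitem[Ge]{ge} E. Getzler, \textit{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math. Conf. Proc. \textbf{7} (1993).

\bibitem[GK]{gk} V. Ginzburg, S. Kumar, \textit{Cohomology of quantum groups at roots of unity}, Duke Math. J. \textbf{69} (1993).

\bibitem[GM]{gm} W. Goldman, J. Millson, \textit{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988).

\bibitem[KS1]{ks1} M. Kapranov, V. Schechtman, \textit{Perverse sheaves over real hyperplane arrangements}, Ann. of Math. \textbf{183} (2016).

\bibitem[KS2]{ks2} M. Kapranov, V. Schechtman, \textit{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. \textbf{16} (2020).

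\bibitem[KaSc]{ksh} M. Kashiwara, P. Schapira, \textit{Sheaves on manifolds}, Springer, 1990.

\bibitem[KR]{kr} M. Khalkhali, B. Rangipour, \textit{Invariant cyclic homology}, K-Theory \textbf{28} (2003).

\bibitem[LR]{lr} R. Larson, D. Radford, \textit{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988); \textit{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988).

\bibitem[Lo]{lo} J.-L. Loday, \textit{Cyclic homology}, second edition, Springer, 1998.

\bibitem[MO]{mo} S. Majid, R. Oeckl, \textit{Twisting of quantum differentials and the Planck scale Hopf algebra}, Comm. Math. Phys. \textbf{205} (1999).

\bibitem[MPSW]{mpsw} M. Mastnak, J. Pevtsova, P. Schauenburg, S. Witherspoon, \textit{Cohomology of finite-dimensional pointed Hopf algebras}, Proc. London Math. Soc. \textbf{100} (2010).

\bibitem[Ma]{ma} A. Mathew, \textit{Kaledin's degeneration theorem and topological Hochschild homology}, arXiv:1710.09045.

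\bibitem[NP]{np} C. Negron, J. Plavnik, \textit{Cohomology of finite tensor categories: duality and Drinfeld centers}, arXiv:1807.08854.

\bibitem[Ra]{ra} D. Radford, \textit{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976).

\bibitem[Sa]{sa} M. Saito, \textit{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem[Sp]{sp} T. A. Springer, \textit{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo \textbf{31} (1984).

\end{thebibliography}

\end{document}
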